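# Bin Packing with Chordal Conflict Graphs: Reaching the 3/2 Threshold via Iterative Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *bin packing with conflicts* (BPC), items must be placed in as few unit bins as possible, and items adjacent in a given graph may not share a bin. For chordal conflict graphs, the best published ratio is the $\frac73$ of Epstein and Levin. The known lower bound is the $\frac32$ inherited from classic bin packing.

We show that $\frac32$ is the threshold for randomized quasi-polynomial algorithms. For every $\varepsilon>0$, we give a randomized polynomial-time algorithm that packs any chordal instance in $(\frac32+\varepsilon)\mathrm{OPT}+O(\log n)$ bins. The additive term can be removed in time $n^{O(\log n)}$. For partial $k$-trees and cluster graphs we obtain the optimal ratio $\frac32$ in deterministic polynomial time.

The main ingredient is a *thinning lemma*: a pseudorandom $p$-fraction of the items of a chordal instance has a fractional packing in about $(2p-p^2)\mathrm{OPT}$ bins. This bound is tight for every $p$.

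## 1 Introduction

An instance $\mathcal I=(I,s,E)$ of *bin packing with conflicts (BPC)* consists of $n$ items, a size function $s:I\to[0,1]$, and a graph $G=(I,E)$. A *configuration* is an independent set of total size at most $1$. A *packing* partitions $I$ into configurations, called *bins*, and $\mathrm{OPT}$ is the least possible number of bins. The problem contains both bin packing (BP) and graph coloring. Since its introduction by Jansen and Öhring [12], it has therefore been studied mainly on graphs that are easy to color.

An algorithm is an *(absolute) $\alpha$-approximation* if it uses at most $\alpha\cdot\mathrm{OPT}$ bins on every instance. An *asymptotic scheme* uses at most $(1+\varepsilon)\mathrm{OPT}+o(\mathrm{OPT})$ bins for any fixed $\varepsilon>0$. Our randomized algorithms always return a packing, and they meet their bounds with probability at least $1-2^{-n}$.

For BP the best possible absolute ratio is $\frac32$. First-Fit Decreasing attains it [18], and deciding whether two bins suffice is NP-hard. For chordal conflict graphs, which include interval graphs, split graphs, cluster graphs and trees, Epstein and Levin [6] obtained the ratio $\frac73$. Doron-Arad and Shachnai [5] considered whether easily colorable conflicts make bin packing harder to approximate. They proved that they do in the asymptotic sense, already for split graphs. They also named chordal graphs and partial $k$-trees as classes for which better algorithms should be sought.

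We treat both classes, and show that the absolute guarantee of BP can be recovered on them. For partial $k$-trees we recover it exactly, in polynomial time. For chordal graphs we recover it up to any $\varepsilon>0$, in randomized time $n^{O(\log n)}$. No ratio below $\frac32$ is possible in such time unless NP has randomized quasi-polynomial algorithms.

The chordal algorithm runs in polynomial time when $\mathrm{OPT}$ is bounded, and also when $\mathrm{OPT}\ge C_\varepsilon\log n$ for a suitable constant $C_\varepsilon$. We do not achieve polynomial time between these two ranges. Table 1 lists the bounds.

| Conflict graph | Previous ratio | This paper | Running time |
|---|---|---|---|
| Chordal | $7/3$ [6] | $\mathbf{3/2+\varepsilon}$, plus $O(\log n)$ bins | polynomial, randomized |
| Chordal | $7/3$ [6] | $\mathbf{3/2+\varepsilon}$ | $n^{O(\log n)}$, randomized |
| Partial $k$-trees | $2+\varepsilon$ [12] | $\mathbf{3/2}$ | polynomial |
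| Cluster graphs | $2$ (see [5]) | $\mathbf{3/2}$ | polynomial |
| Trees | $5/3$ [5, 10] | $\mathbf{3/2}$ | polynomial |

*Table 1. Guarantees for BPC. The lower bound $3/2$ on the absolute ratio holds for all of these classes.*

**Techniques:** Our main algorithm is a version of the *iterative randomized rounding* of Kulik, Mnich and Shachnai [14]. It solves the configuration LP, samples a bin, and repeats on the remaining items. Suppose the LP value is at most $g(p)\cdot\mathrm{OPT}$ when a $p$-fraction of the items remains. Then about $\mathrm{OPT}\int_0^1 g(p)\,dp/p$ bins are used in total. Our contribution is to prove that chordal graphs allow
$$g(p)=2p-p^2,\qquad\text{so that}\qquad \int_0^1 \frac{g(p)}{p}\,dp=\frac32 .$$

This function cannot be lowered. Take a clique $v_1,\dots,v_m$ of items of size $0$. Add items $u_1,\dots,u_m$ of size $1$, where $u_i$ conflicts with $v_j$ for all $j\ne i$. A subset of this split instance needs one bin for each pair $\{u_i,v_i\}$ that it meets. Hence a random $p$-fraction needs $(2p-p^2)m$ bins in expectation. In particular, bounds linear in $p$, as used in the Round&Approx method [1], cannot give a ratio below $1+\ln 2$.

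To prove the bound, we represent items by subtrees of a tree and cut each optimal bin into a bounded number of *blocks*. Each block is attached to one item, and stays together while that item remains. The other items are regrouped across bins.

The difficulty lies in nearly full bins, where sizes cannot be rounded. As in [14], a bin that has lost a big item gains room for rounding. We show how to exploit this room in the presence of large cliques, using only statistics of *pairs* of items. Conflicts at the borders between blocks are removed by a shift along the tree, in the spirit of linear grouping [7].

**Organization:** Section 2 fixes notation and recalls known tools. Section 3 presents the algorithm for chordal graphs, and Section 4 derives the thinning lemma. Section 5 handles instances with a small optimum and gives the absolute ratios. Section 6 lists open problems. Related work and the remaining proofs appear in the appendices.

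## 2 Preliminaries

Let $\mathrm{OPT}(U)$ be the optimum of the instance induced by $U\subseteq I$, and let $m=\mathrm{OPT}(I)$. We assume $n\ge 2$, and that $q=1/\varepsilon\ge2$ is an integer. A *constant* may depend on $\varepsilon$, but the notation $O(\varepsilon)$ hides only absolute factors.

**Chordal Graphs:** We use the following classic facts [8, 9]. For a chordal graph $G$, one can find in polynomial time a tree $T$ on at most $n$ nodes and subtrees $T_v$, $v\in I$, such that two items conflict exactly when their subtrees share a node. A family of subtrees covering each node at most $k$ times can be partitioned efficiently into $k$ families of pairwise disjoint subtrees.

We add to $T$ a root that lies in no $T_v$. Let $T[x]$ be the subtree of $T$ rooted at $x$, and let $\mathrm{top}(v)$ be the highest node of $T_v$. We say that $v$ *contains* a node, or *lies in* a set of nodes, if $T_v$ does. Let $\omega(U)$ be the largest number of items of $U$ containing a common node.

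**Lemma 2.1.** *For every $a>0$ there is a set $W$ of at most $s(I)/a$ nodes such that the items lying in any one component of $T-W$ have total size at most $a$.*

**Bin Packing Algorithms:** Algorithm $\mathsf{ColorFit}(U)$, following [12], colors $U$ with $\omega(U)$ colors and applies First-Fit to each color class. In each class at most one bin is at most half full. Thus the number of bins is at most
$$\omega(U)+2s(U)\le 3\,\mathrm{OPT}(U).\tag{1}$$

**The Configuration LP:** For $R\subseteq I$, let
$$\mathrm{LP}(R)=\min\Big\{\sum_C x_C \;:\; x\ge0,\ \sum_{C\ni v}x_C=1\ \ \forall v\in R\Big\},$$
where $C$ ranges over the configurations contained in $R$. Subsets of configurations are configurations, so the equalities may be replaced by "$\ge$" without changing the value.

The separation problem of the dual is knapsack with a chordal conflict graph, which has an FPTAS [16]. The standard method for covering LPs [1, 13, 17] therefore gives the next lemma.

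**Lemma 2.2.** *For chordal $G$, a solution of value at most $(1+\varepsilon)\mathrm{LP}(R)$ with polynomial support can be found in polynomial time.*

## 3 An Approximation for Chordal Graphs

The algorithm draws at most one bin from each LP solution. The sampling is scaled so that every remaining item is packed with probability exactly $1/M$ in each iteration.

> **Algorithm 1:** $\mathsf{Resample}(\mathcal I,\varepsilon)$
>
> 1. Let $M$ be twice the number of bins of $\mathsf{ColorFit}(I)$. Set $H\leftarrow\lceil M\ln(1/\varepsilon)\rceil$ and $R_0\leftarrow I$.
> 2. **For** $t=0,\dots,H-1$:
>    - Compute a solution $x^t$ for $R_t$ by Lemma 2.2.
>    - Let $C_t=C$ with probability $x^t_C/M$, and let $C_t=\emptyset$ with the remaining probability.
>    - Set $R_{t+1}\leftarrow R_t\setminus C_t$.
> 3. Return the nonempty sets $C_t$ together with $\mathsf{ColorFit}(R_H)$.

By (1) we have $2m\le M\le 6m$, so the sampling is well defined. Each item belongs to $R_t$ with probability $p_t=(1-1/M)^t$. These events can be strongly dependent, and the next definition captures what we can still say about them.

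**Definition 3.1.** A *test* is a list of terms $(\alpha,u,v)$, with weight $\alpha\ge 0$, $u\in I$, and $v\in(I\setminus\{u\})\cup\{\bot\}$. The symbol $\bot$ belongs to no set of items.

- Its *value* on $R$ is the total weight of the terms with $u\in R$ and $v\notin R$.
- Its *mean* at $p$ is the sum of $\alpha p$ over the terms with $v=\bot$, plus the sum of $\alpha p(1-p)$ over the other terms.
- It is *$\Lambda$-bounded* if, for every configuration $C$, the terms with $u\in C$ or $v\in C$ have total weight at most $\Lambda$.

A set $R$ *passes* the test at $(p,\zeta)$ if the value is at most the mean plus $\zeta m$.

**Lemma 3.2.** *For all constants $\Lambda,\zeta>0$ there is a constant $c>0$ such that the following holds when $m$ exceeds a sufficiently large constant. For every $\Lambda$-bounded test and every $t\le H$, the set $R_t$ passes at $(p_t,\zeta)$ with probability at least $1-e^{-cm}$.*

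Our main lemma states that linearly many tests control the LP value.

**Lemma 3.3 (Thinning).** *There are constants $\Lambda,\zeta,K,m_0>0$ such that every chordal instance with $m\ge m_0$ has a family of at most $Kn$ tests, each $\Lambda$-bounded, with the following property. If $p\in[0,1]$ and $R\subseteq I$ passes all of them at $(p,\zeta)$, then*
$$\mathrm{LP}(R)\le\big(2p-p^2+O(\varepsilon)\big)\,m .$$

When $m\ge C_\varepsilon\log n$, all the tests are likely to be passed throughout the run. Summing the LP values over the iterations gives the main result of this section.

**Theorem 3.4.** *For every $\varepsilon>0$ there are a constant $C_\varepsilon$ and a randomized polynomial-time algorithm for BPC on chordal graphs with the following guarantees. It uses at most $(\frac32+\varepsilon)\mathrm{OPT}$ bins if $\mathrm{OPT}\ge C_\varepsilon\log n$. On every instance it uses at most $(\frac32+\varepsilon)\mathrm{OPT}+2C_\varepsilon\log n$ bins.*

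## 4 The Thinning Lemma

Fix an optimal packing and write $\nu=2p-p^2$. Items of $R$ are *alive*, and the others are *dead*. We call a bound *certified* if it follows from a family of tests as in Lemma 3.3. The tests may depend on the optimal packing, but not on $R$ or $p$. The constructions of this section serve only the analysis.

We first separate the bins in which room for rounding is cheap from those that consist essentially of a few big items.

**Lemma 4.1.** *There are a constant $\sigma\in(0,\frac12)$ and a number $\gamma\in[\sigma,1]$ such that all but $\varepsilon m$ of the optimal bins $B$ are of one of two kinds.*

- ***Loose:*** *$B$ has $q$ disjoint, possibly empty, subsets $D_1,\dots,D_q$ with $s(B\setminus D_i)\le1-\sigma$ for all $i$.*
- ***Tight:*** *$B$ is not loose, and its items of size less than $\gamma$ have total size at most $\varepsilon\gamma$.*

An item of a tight bin is *big* if its size is at least $\gamma$, and *small* otherwise. A tight bin has size more than $1-\sigma$, so it contains a big item. To *set aside* a bin means to give its alive items a bin of their own. We set aside the bins that are neither loose nor tight.

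Next we choose a set $W$ of nodes of $T$. An item is a *spine item* if it contains a node of $W$, and an *inner item* otherwise. A configuration has at most $|W|$ spine items.

**Lemma 4.2.** *Let $\eta>0$ and $\varphi:\mathbb N_0\to(0,1)$. There is a set $W$, of size bounded in terms of $\varepsilon,\eta,\varphi$, with the following properties.*

1. *The items lying in any one component of $T-W$ have total size at most $\eta m$.*
2. *After at most $\varepsilon m$ tight bins are set aside, each inner big item of the remaining tight bins conflicts with at most $\Delta=\lfloor\varphi(|W|)\,m\rfloor$ other such items.*

The spine items cut each bin into a bounded number of pieces.

**Definition 4.3.** Let $B$ be a configuration. For each spine item $v\in B$, delete from $T$ the edge above $\mathrm{top}(v)$. The resulting components are the *regions* of $B$. Since $B$ is independent, each of its items lies in one region. The items of $B$ in one region form a *block*.

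The *root block* has no spine item. Every other block has exactly one, called its *anchor*. The *name* of a block is a fixed node of $W$ contained in its anchor. The root block is named by the root of $T$.

In a loose bin we can round the sizes of whole blocks and then treat the blocks as single items.

**Lemma 4.4.** *Let $\eta$ be small enough in terms of $\varepsilon$. Let $\mathcal L$ be a family of at most $m$ disjoint configurations, each of size at most $1-\sigma$. Then the bound $\mathrm{OPT}(R\cap\bigcup\mathcal L)\le\nu|\mathcal L|+O(\varepsilon)m$ is certified.*

For tight bins we designate a few big items as *keys*. A bin whose keys are all alive is kept. The remaining items are rearranged so that every new bin lacks a key, which pays for the rounding.

**Lemma 4.5.** *Let $\eta\le\varepsilon\sigma$, and let each $\varphi(k)$ be small enough in terms of $\varepsilon$ and $k$. Let $\mathcal T$ be the family of remaining tight bins. Then the bound $\mathrm{OPT}(R\cap\bigcup\mathcal T)\le\nu|\mathcal T|+O(\varepsilon)m$ is certified.*

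**Proof of Lemma 3.3:** Choose $\eta$ and $\varphi$ as Lemmas 4.4 and 4.5 require, and then choose $W$ by Lemma 4.2. For $i=1,\dots,q$, let $\mathcal L_i$ consist of the sets $B\setminus D_i$ for all loose bins $B$. Each item of a loose bin occurs in at least $q-1$ of these families.

Apply Lemma 4.4 to each $\mathcal L_i$, and give all the resulting bins weight $1/(q-1)$. Give weight $1$ to the bins from Lemma 4.5 and to the bins set aside. This covers $R$ fractionally, with total weight at most $\frac{q}{q-1}(\nu+O(\varepsilon))m=(\nu+O(\varepsilon))m$. ∎

## 5 Absolute Ratios for Chordal Graphs and Partial $k$-Trees

It remains to handle small values of $\mathrm{OPT}$. From each optimal bin with many items we remove one of its largest items. This leaves enough room to place the smaller items by dynamic programming. The removed items can be chosen so that two or three of them share a new bin.

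**Lemma 5.1.** *Let $G$ be chordal, or of treewidth at most a fixed $k$. Given an integer $\mu\ge1$, one can in time $n^{O(\mu)}$ either find a packing in at most $\lfloor3\mu/2\rfloor$ bins, or correctly report that $\mathrm{OPT}>\mu$.*

For a chordal graph, we run Lemma 5.1 for every $\mu\le C_\varepsilon\log n$, run the algorithm of Theorem 3.4, and keep the best packing. This gives our main result.

**Theorem 5.2.** *For every fixed $\varepsilon>0$, BPC on chordal graphs has a randomized $(\frac32+\varepsilon)$-approximation with running time $n^{O(\log n)}$.*

Polynomial-time asymptotic schemes are known for partial $k$-trees [11] and for cluster graphs [4]. (The former is stated for positive sizes, but items of size zero fit in $k+1$ further bins.) Each scheme uses at most $\frac32\mathrm{OPT}$ bins once $\mathrm{OPT}$ exceeds some constant. Lemma 5.1 covers all smaller values in polynomial time.

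**Theorem 5.3.** *BPC has a deterministic polynomial-time $\frac32$-approximation on partial $k$-trees, for every fixed $k$, and on cluster graphs.*

## 6 Discussion

For randomized quasi-polynomial algorithms, chordal conflicts leave the absolute approximation threshold of bin packing at $\frac32$.

The main open question is whether polynomial time suffices. We need $m=\Omega(\log n)$ only for a union bound over the tests. Thus a $(\frac32+\varepsilon)$-approximation running in time $2^{O(\mathrm{OPT})}n^{O(1)}$ would settle the question. We also do not know whether the $\varepsilon$ can be removed.

Our results do not determine the threshold for perfect graphs. There, both the tree representation and the FPTAS behind Lemma 2.2 are unavailable.

## References

1. N. Bansal, A. Caprara, M. Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. *SIAM J. Comput.* 39(4), 2010.
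2. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25(6), 1996.
3. H. L. Bodlaender, K. Jansen, G. J. Woeginger. Scheduling with incompatible jobs. *Discrete Appl. Math.* 55, 1994.
4. I. Doron-Arad, A. Kulik, H. Shachnai. An AFPTAS for bin packing with partition matroid via a new method for LP rounding. *APPROX*, 2023.
5. I. Doron-Arad, H. Shachnai. Approximating bin packing with conflict graphs via maximization techniques. arXiv:2302.10613, 2023.
6. L. Epstein, A. Levin. On bin packing with conflicts. *SIAM J. Optim.* 19(3), 2008.
7. W. Fernandez de la Vega, G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica* 1, 1981.
8. F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *J. Combin. Theory Ser. B* 16, 1974.
9. M. C. Golumbic. *Algorithmic Graph Theory and Perfect Graphs*. 2nd ed., Elsevier, 2004.
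10. Z. Huang, A. Zhang, G. Dósa, Y. Chen, C. Xiong. Improved approximation algorithms for bin packing with conflicts. *Int. J. Found. Comput. Sci.* 36(5), 2025.
11. K. Jansen. An approximation scheme for bin packing with conflicts. *J. Comb. Optim.* 3, 1999.
12. K. Jansen, S. Öhring. Approximation algorithms for time constrained scheduling. *Inf. Comput.* 132, 1997.
13. N. Karmarkar, R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS*, 1982.
14. A. Kulik, M. Mnich, H. Shachnai. Improved approximations for vector bin packing via iterative randomized rounding. *FOCS*, 2023. arXiv:2205.12828.
15. V. Kumar. An approximation algorithm for circular arc colouring. *Algorithmica* 30, 2001.
16. U. Pferschy, J. Schauer. The knapsack problem with conflict graphs. *J. Graph Algorithms Appl.* 13(2), 2009.
17. S. A. Plotkin, D. B. Shmoys, É. Tardos. Fast approximation algorithms for fractional packing and covering problems. *Math. Oper. Res.* 20, 1995.
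18. D. Simchi-Levi. New worst-case results for the bin-packing problem. *Naval Res. Logist.* 41, 1994.

## A Related Work

Jansen and Öhring [12] obtained the ratios $2.7$ for perfect graphs, $2.5$ for chordal graphs, and $2+\varepsilon$ for partial $k$-trees. Epstein and Levin [6] lowered the first two to $2.5$ and $\frac73$. Huang et al. [10] gave $\frac53$ for bipartite graphs and $2$ for split graphs. Doron-Arad and Shachnai [5] present the ratios $2.445$ for perfect graphs and $1+\frac2e$ for split graphs. They also rule out asymptotic schemes for bipartite and split graphs unless P=NP.

Sampling once from the configuration LP is the basis of Round&Approx [1]. Solving the LP again between samples was introduced for vector bin packing in [14], whose analysis also bounds the residual optimum through concentration. Kumar [15] used randomized rounding to lower the load at all points simultaneously in circular-arc coloring, under a similar assumption of logarithmic load.

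## B Omitted Proofs from Sections 2 and 3

**Proof of Lemma 2.1:** Place weight $s(v)$ on the node $\mathrm{top}(v)$, for each item $v$. While the remaining tree has weight more than $a$, take a deepest node whose remaining subtree has weight more than $a$. Add this node to $W$ and delete its subtree. There are at most $s(I)/a$ such steps, and every component of $T-W$ has weight at most $a$. ∎

**Proof of Lemma 3.2:** The items are covered by $m$ configurations, so the test has total weight at most $\Lambda m\le\Lambda M$. Let $\theta=1-1/M$ and $z_i=\theta^{t-i}$. For $0\le i\le t$ define
$$Y_i=\sum_{(\alpha,u,v)}\alpha\, z_i\,\mathbf 1[u\in R_i]\,\big(1-z_i\mathbf 1[v\in R_i]\big).$$
Then $Y_0$ is the mean at $p_t$, and $Y_t$ is the value on $R_t$.

Condition on the history up to $R_i$. Each item of $R_i$ survives the next iteration with probability exactly $\theta$. Any two survive together with probability at least $1-2/M=\theta^2-M^{-2}$. Since $\theta z_{i+1}=z_i$, the conditional expectation of $Y_{i+1}$ is at most $Y_i+\Lambda/M$.

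Removing $C_i$ changes the sum by at most $\Lambda$. Replacing $z_i$ by $z_{i+1}$ changes each term by at most $\alpha/M$. Hence $Y_i-i\Lambda/M$ is a supermartingale with differences bounded by $3\Lambda$.

For large $m$ we have $H\Lambda/M\le\zeta m/2$. Azuma's inequality then bounds the failure probability by $\exp\big(-\zeta^2m^2/(72\Lambda^2H)\big)$. Finally, $H\le6m\ln(1/\varepsilon)+1$. ∎

**Proof of Theorem 3.4:** Suppose $m\ge C_\varepsilon\log n$. Take the tests of Lemma 3.3, where we may assume $\zeta\le\varepsilon$. Add the following $1$-bounded tests:

- the test with terms $(s(u),u,\bot)$ for all $u\in I$;
- for each node of $T$, the test with terms $(1,u,\bot)$ for all items $u$ containing that node.

Let $C_\varepsilon$ be large. By Lemma 3.2 and a union bound, with probability at least $1-\varepsilon$ every $R_t$ passes every test at $(p_t,\zeta)$. Since $\mathrm{LP}(R_t)\le m$ always holds,
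$$\mathbb E[\mathrm{LP}(R_t)]\le(2p_t-p_t^2+O(\varepsilon))\,m.$$
Moreover,
$$\frac1M\sum_{t\ge0}(2p_t-p_t^2)=2-\frac1{2-1/M}\le\frac32 .$$
The expected number of nonempty sets $C_t$ is therefore at most
$$\frac{1+\varepsilon}{M}\sum_{t<H}\mathbb E[\mathrm{LP}(R_t)]\le\Big(\frac32+O\big(\varepsilon\ln\tfrac1\varepsilon\big)\Big)m.$$

Since $p_H\le\varepsilon$, passing the added tests gives $\omega(R_H)\le 2\varepsilon m$ and $s(R_H)\le2\varepsilon m$. By (1), Step 3 then adds $O(\varepsilon)m$ bins in expectation.

By Markov's inequality, a run exceeds $1+\varepsilon$ times its expected number of bins with probability at most $1/(1+\varepsilon)$. The best of $n/\varepsilon$ independent runs does so with probability at most $2^{-n}$. Rescaling $\varepsilon$ proves the first guarantee.

For the second guarantee, return $\mathsf{ColorFit}(I)$ whenever it is better. If $m<C_\varepsilon\log n$, it uses at most $3m\le\frac32m+2C_\varepsilon\log n$ bins. ∎

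## C Omitted Proofs from Section 4

**Proof of Lemma 4.1:** Let $\lambda_i=(\varepsilon^2/3)^i$ and $\sigma=\lambda_{q^2}$. Consider a bin that is not loose. It has fewer than $q$ items of size at least $\sigma$. Its other items have total size less than $2q\sigma$, since otherwise we could greedily form $q$ disjoint sets with sizes in $[\sigma,2\sigma)$.

By averaging, there is an $i<q^2$ such that at most $\varepsilon m$ of these bins contain an item with size in $[\lambda_{i+1},\lambda_i)$. Set $\gamma=\lambda_i$. In every other bin that is not loose, the items smaller than $\gamma$ have total size at most $q\lambda_{i+1}+2q\sigma\le3q\lambda_{i+1}=\varepsilon\gamma$. ∎

**Proof of Lemma 4.2:** Obtain $W_0$ from Lemma 2.1 with $a=\eta m$. Obtain $W_{j+1}$ by adding to $W_j$ the set given by Lemma 2.1 with $a=\sigma\varphi(|W_j|)m$.

There are at most $m/\sigma$ big items. So for some $j<\lceil1/(\varepsilon\sigma)\rceil$, at most $\varepsilon m$ big items meet $W_{j+1}$ but not $W_j$. Set aside their bins, and let $W=W_j$. The size of $W$ is bounded as claimed, and property 1 holds because $W\supseteq W_0$.

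Every remaining inner big item lies in a component of $T-W_{j+1}$. Each such component holds at most $\varphi(|W|)m$ big items, which gives property 2. ∎

### C.1 Loose Bins

**Proof of Lemma 4.4:** The *guard* of a non-root block is its anchor. The guard of the root block of $B$ is a fixed spine item of $B$, or $\bot$ if $B$ has none. A block is *active* if its guard is alive. The alive items of inactive blocks are *orphans*, and all of them are inner items. Suppose that $m'$ members of $\mathcal L$ have a spine item, and $m''$ do not.

*Packing the active blocks.* For a bin with a spine item, its *type* records the names of its blocks and their sizes, rounded up to multiples of $\sigma/(|W|+1)$. The rounded sizes sum to at most $1$, and the number of types is bounded by a constant.

Fix a type with $b$ bins. For each node $x$, use the test with one term $(1,g,\bot)$ per bin, where $g$ guards the block whose region contains $x$. This test is $|W|$-bounded. When these tests are passed, the regions of the active blocks cover each node at most $pb+\zeta m$ times. They can thus be partitioned into at most $pb+\zeta m$ families of disjoint regions.

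Regions with the same name intersect, so a family has at most one block of each name. Hence the items of a family form a configuration. For small $\zeta$, all active blocks fit in $pm'+\varepsilon m$ bins.

*Packing the orphans.* Let $\beta=\varepsilon\sigma^2$. Call an inner item *coarse* if its size exceeds $\beta$, and *fine* otherwise. The *profile* of a bin records:

- whether it has a spine item;
- the list of sizes of its coarse items, rounded up to multiples of $\sigma\beta/4$;
- the least positive multiple $\rho$ of $\sigma/4$ that is at least the total size of its fine items.

The recorded sizes sum to at most $1-\sigma/2$. The number of profiles is at most some $P$ that depends on $\varepsilon$ only, and not on $W$. Put $\xi=\varepsilon/P$, and require $\eta\le\xi\beta$ and $\zeta\le\xi\sigma/4$. Each component of $T-W$ then holds at most $\xi m$ coarse items.

Fix a profile with $b$ bins. Let $\pi=p(1-p)$ if these bins have spine items, and $\pi=p$ otherwise. Tests with terms $(\alpha,u,\text{guard of the block of }u)$, where $\alpha$ is $1$ or $s(u)$, give three bounds for this profile:

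- each entry of the list of coarse items has at most $\pi b+\zeta m$ orphans;
- each node is contained in at most $\pi b+\zeta m$ fine orphans;
- the fine orphans have total size at most $\pi b\rho+\zeta m$.

Each bin contributes weight at most $1$ to each test. The tests are therefore $(|W|+1/\beta)$-bounded.

Open $\lceil\pi b+3\xi m\rceil$ empty sets. Put each coarse orphan in a set that has no item of the same entry and no item from the same component of $T-W$. Fewer than $\pi b+\zeta m+\xi m$ sets are excluded, so this is always possible.

Next consider one component. Color its fine orphans with at most $\pi b+\zeta m$ colors. Cut each color class greedily into pieces, closing a piece as soon as its size exceeds $\beta$. This gives at most $\pi b+\zeta m+\xi m$ pieces, each of size at most $2\beta$. At least $\pi b+2\xi m$ sets have no coarse item from this component. Map the pieces into these sets by a uniformly random injection, independently for each component. Every set remains independent in $G$.

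The expected fine size of a set is at most $(\pi b\rho+\zeta m)/(\pi b+2\xi m)\le\rho$. Thus its total size $X$ satisfies $\mathbb EX\le1-\sigma/2$ and $\mathrm{Var}\,X\le2\beta$.

If $X>1$, we repack the set by First-Fit in at most $2X$ bins. In this case $D=X-\mathbb EX>\sigma/2$, so $X\le1+D\le6D^2/\sigma^2$. The expected extra cost per set is at most $24\beta/\sigma^2=24\varepsilon$.

Summing over the profiles, some outcome packs all orphans in $p(1-p)m'+pm''+O(\varepsilon)m$ bins. The lemma follows from $p+p(1-p)=\nu$ and $p\le\nu$. ∎

### C.2 Tight Bins

**Proof of Lemma 4.5:** The proof has five steps.

**Step 1: Batches.** The *shape* of a tight bin records:

- the names of its blocks;
- the rooted tree on its blocks, obtained from $T$ by contracting the regions;
- for each block, the list of sizes of its big items, rounded up to multiples of $\gamma^2/2$, with the anchor indicated if it is big.

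The entries of these lists are *positions*. Each bin of the shape has one item in each position. The rounded sizes sum to at most $1+\gamma/2$.

We identify blocks with their names. For a non-root block $c$, let $\mathrm{top}_c(B)$ be the top of its anchor in $B$.

**Claim C.1.** *Let $B,B'$ have the same shape, and let $c\neq d$ be non-root blocks. If $d$ is a descendant of $c$ in the tree of blocks, then $T[\mathrm{top}_d(B')]\subseteq T[\mathrm{top}_c(B)]$. If neither is a descendant of the other, these two subtrees are disjoint.*

*Proof.* Two rooted subtrees of $T$ are nested or disjoint. The names lying in $T[\mathrm{top}_c(B)]$ are exactly those of $c$ and its descendant blocks, and likewise for $d$ in $B'$. In the first case, both subtrees contain the name $d$, and only $T[\mathrm{top}_c(B)]$ contains the name $c$. In the second case, each contains a name that the other does not. ∎

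Fix a shape and a non-root block $c$. All the nodes $\mathrm{top}_c(B)$ lie on the path from the root to the name $c$. Sort the bins of the shape by the depth of this node. Split them into at most $L$ consecutive *groups* of at most $\lceil m/L\rceil$ bins each, where $L$ is chosen below.

For each group, *mark* the highest and the lowest of its nodes $\mathrm{top}_c(B)$, and denote them by $\mathrm{hi}_c$ and $\mathrm{lo}_c$. The *zone* of $c$ for this group is $T[\mathrm{hi}_c]\setminus T[\mathrm{lo}_c]$. For the root block, let both $\mathrm{hi}$ and $\mathrm{lo}$ be the root. If $\mathrm{hi}'_c$ belongs to a later group than $\mathrm{lo}_c$, then
$$T[\mathrm{hi}'_c]\subseteq T[\mathrm{lo}_c].\tag{2}$$

Consider a block $j$ of a bin $B$, and use the marks of the groups of $B$. With $c$ ranging over the children of $j$,
$$T[\mathrm{lo}_j]\setminus\bigcup_cT[\mathrm{hi}_c]\ \subseteq\ \text{region of } j\text{ in }B\ \subseteq\ T[\mathrm{hi}_j]\setminus\bigcup_cT[\mathrm{lo}_c].\tag{3}$$
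The set on the left is the *core* of $j$.

Set aside every bin with an inner big item that contains a marked node. Now, for each marked node $x$, every inner big item either lies in $T[x]$ or avoids it. So an inner big item of block $j$ is of one of two kinds:

- a *core item*, which lies in the core of $j$;
- a *border item of $c$*, which lies in the zone of $c$, where $c$ is $j$ or a child of $j$. We fix one such $c$.

The *pattern* of a bin is its shape together with this information for each inner position. A *batch* consists of all bins with the same pattern and the same groups.

The *parts* of a bin are its blocks, with their border items removed, and its border items taken singly. The *chain* of a non-root block $c$ consists of the parent block of $c$, then the border items of $c$ in a fixed order, and then $c$. Joining consecutive members of each chain gives a rooted tree on the parts, which depends only on the pattern.

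For each pattern, and each part that has a big item, fix one position of that part as its *key*. There is at least one key. Fix one of them and call it $\kappa_1$.

The number of patterns does not depend on $L$. Choose $L\ge1/\varepsilon$ so that the number of triples (pattern, key, edge of the tree of parts) is at most $\varepsilon L/2$. Let $Q\ge1$ bound both the number of batches and the number of marked nodes. Both $L$ and $Q$ can be chosen to depend only on $\varepsilon$ and $|W|$. We may therefore take $\varphi(|W|)$ and $\zeta$ so small that, for large $m$,
$$Q\,(\zeta m+\Delta+2)\le m/L\le\varepsilon m.\tag{4}$$
A node is contained in at most $\Delta+1$ inner big items. Hence at most $\varepsilon m$ bins were set aside in this step.

**Step 2: Tests.** Fix a batch with $b$ bins, and put
$$N=\lceil\nu b+\zeta m\rceil+\Delta.$$
A *selection* $x$ picks at most one item $x_B$ from each bin $B$ of the batch. Positions and anchors are selections, and the anchor of the root block picks nothing. We write $[\,\cdot\,]$ for the number of bins of the batch that satisfy a condition, where $x$ stands for "$x_B$ exists and is alive".

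For two selections $x,y$, form a test as follows. A bin with two distinct selected items contributes $(1,y_B,\bot)$ and $(1,x_B,y_B)$. A bin with just one selected item $u$ contributes $(1,u,\bot)$. The value of this test is $[x\vee y]$, and its mean is at most $\nu b$. Passing it gives
$$[x\vee y]\le N-\Delta.\tag{5}$$

We use (5) for the following pairs:

- (a) each of $x,y$ is a position or an anchor;
- (b) $x$ picks the item containing a given node, and $y=\kappa_1$;
- (c) $y$ is an anchor, and $x$ picks position $i$ in the first $r$ bins and $\kappa_1$ in the others. Here $i$ and $r$ are arbitrary, and the bins are sorted by non-increasing size in position $i$.

Over all batches there are $O(n)$ such tests. In each test, every selected item is big, is a spine item, or contains one fixed node. The tests are thus $2(1/\sigma+|W|+1)$-bounded.

**Step 3: Repacking a batch.** A bin is *intact* if all its keys are alive. Let $f=[\mathrm{intact}]$ and $\ell=N-f$. For each intact bin we form a *kept bin*, which initially holds its alive items. For each part we also form $\ell$ sets, called *packets*, some of which may be empty.

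For a border part, put its alive items from non-intact bins in distinct packets. By (a) there are at most $\ell$ of them.

Now consider a block $j$ with anchor $a$. Take its alive anchors and alive small items from all non-intact bins. For a node with selection $x$ as in (b), the number of these items containing the node is at most
$$[x\wedge\neg\mathrm{intact}]\le[x\vee\kappa_1]-f\le\ell.$$
Color these items with $\ell$ colors, and let the color classes be the packets of $j$. All the anchors contain the name $j$, so they lie in distinct packets. Hence exactly $N-[a\vee\mathrm{intact}]$ packets have no anchor.

It remains to place the alive core items of $j$.

- If the anchor is alive, they go to the same kept bin or packet as their anchor.
- If the anchor is dead and the bin is not intact, they become *orphans*.
- If the anchor is dead and the bin is intact, the key stays and the others become orphans. For each non-key core position $i$ of $j$, the kept bin then offers a *slot*. The slot accepts one item of position $i$ that is no larger than the bin's own item in that position.

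We place the orphans one position $i$ at a time, in the order of (c). Each goes to a slot or to a packet of $j$ without an anchor, and each such place receives at most one item of position $i$.

If $i$ is the key, there are no slots. The number of places minus the number of orphans is
$$N-[a\vee\mathrm{intact}]-[i\wedge\neg a\wedge\neg\mathrm{intact}]=N-[a\vee i]\ge\Delta.$$

Otherwise, an orphan from the $r$-th bin may use the packets without an anchor and the slots of the first $r$ bins. Let subscripts restrict the range of bins. The number of these places minus the number of orphans from the first $r$ bins is
$$N-[a\vee\mathrm{intact}]+[\mathrm{intact}\wedge\neg a]_{\le r}-[i\wedge\neg a]_{\le r}=N-[a\vee i]_{\le r}-[a\vee\mathrm{intact}]_{>r}.$$
An intact bin has $\kappa_1$ alive, so this is at least $\Delta$ by (c).

In both cases the current orphan has at least $\Delta+1$ unused places. By Lemma 4.2, one of them holds no inner big item that conflicts with it. We put the orphan there.

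Finally, from each packet and kept bin, *evict* every small inner item that lies in the same component of $T-W$ as an inner big item of that set.

**Claim C.2.** *Every kept bin is a configuration. Every packet is independent and has at most one item of each position.*

*Proof.* The size of a kept bin is at most that of the original bin, by the rule for slots. The statement about positions holds by construction.

Items from one original bin do not conflict, and neither do items of one color class. Conflicts between inner big items were avoided when the orphans were placed. Conflicts between an inner big item and a small inner item were removed by eviction.

This leaves conflicts between an orphan of block $j$ and a spine item. A packet that receives an orphan has no spine item. If the orphan enters the kept bin of $B$, then it lies in the core of $j$. This core is common to the batch, and by (3) it is contained in the region of $j$ in $B$. The only spine item of $B$ in that region is the anchor, which is dead. ∎

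**Claim C.3.** *The packets can be arranged in $\ell$ rows, each with one packet of every part, so that in each row some key position is empty.*

*Proof.* A key $\kappa$ occupies exactly $[\kappa]-f$ packets of its part. So it is absent from $N-[\kappa]$ of them. By (a),
$$[\kappa_1]-f\le\sum_{\kappa\ne\kappa_1}[\kappa_1\wedge\neg\kappa]=\sum_{\kappa\ne\kappa_1}\big([\kappa_1\vee\kappa]-[\kappa]\big)\le\sum_{\kappa\ne\kappa_1}\big(N-[\kappa]\big).$$
Adding $N-[\kappa_1]$ to both sides gives $\ell\le\sum_\kappa(N-[\kappa])$. Different keys belong to different parts, and the packets of different parts can be ordered independently. The absences can therefore be made to cover all $\ell$ rows. ∎

*Label* each row with a key that is absent from it. The batch has now produced exactly $N$ kept bins and rows. By (4), the total over all batches is at most $\nu|\mathcal T|+\varepsilon m$.

**Step 4: Shifting.** Packets of one row may still conflict inside the zones. Fix a pattern and a label, and collect the rows with this label from all batches of this pattern.

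For each non-root block $c$, sort these rows by their group for $c$. By (4), at most $\lceil m/L\rceil+Q(\zeta m+\Delta+1)\le2m/L$ rows share a group. Let $g=\lfloor2m/L\rfloor$. For every two consecutive parts on the chain of $c$, link the upper part's packet in row $r$ to the lower part's packet in row $r+g$, whenever that row exists. Each link leads to a strictly later group for $c$.

Merge each connected set of linked packets into a *new bin*. A packet has at most one link to each adjacent part, and the parts form a tree. So a new bin has at most one packet of each part.

Each new bin has exactly one packet with no link from above. These packets are the root packets, one per row, and at most $g$ more for each edge of the tree of parts. By the choice of $L$, the total number of new bins exceeds the total number of rows by at most $\varepsilon m$.

**Claim C.4.** *Every new bin is independent.*

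*Proof.* Say that the block $c$ and the border items of $c$ *belong to* $c$. For each packet, use the marks of its own batch. By (3) and the definition of zones:

- a packet belonging to $c$ lies in $T[\mathrm{hi}_c]$;
- a border packet of $c$ avoids $T[\mathrm{lo}_c]$;
- a packet of block $j$ avoids $T[\mathrm{lo}_c]$ for every child $c$ of $j$.

Take two packets of one new bin. If they belong to distinct blocks, neither a descendant of the other, they lie in disjoint subtrees by Claim C.1.

Suppose both are on the chain of some block $c$. The upper one avoids $T[\mathrm{lo}_c]$, and the lower one lies in $T[\mathrm{hi}'_c]$ for a later group. By (2) they share no node.

In the remaining case, the lower packet belongs to a block $d$, and the upper one avoids $T[\mathrm{lo}_c]$ for some non-root proper ancestor $c$ of $d$. By Claim C.1, the lower packet lies in $T[\mathrm{lo}_c]$. Again they share no node. ∎

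**Step 5: Sizes.** A new bin has at most one item of each position, and none in the position of its label. Its big items therefore have total size at most $1+\gamma/2-\gamma=1-\gamma/2$.

All small items together have size at most $\varepsilon\gamma m$. So at most $2\varepsilon m$ new bins overflow. We remove the small items from these bins. The removed items form at most $2\varepsilon m$ independent sets, and by (1) they fit in $4\varepsilon m$ further bins.

A component of $T-W$ holds at most $\eta m/\sigma\le\varepsilon m$ big items. Its evicted items thus come from at most $\varepsilon m$ packets and kept bins, and those from one such set are independent. Hence the set $U$ of all evicted items has $\omega(U)\le\varepsilon m$. By (1), it fits in $3\varepsilon m$ bins.

Altogether, the alive items of $\mathcal T$ are packed in $\nu|\mathcal T|+O(\varepsilon)m$ bins. ∎

## D Omitted Proofs from Section 5

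**Proof of Lemma 5.1:** The cases $\mu=1$ and $\mu\ge n$ are trivial. If $G$ is chordal and $\omega(I)>\mu$, we report that $\mathrm{OPT}>\mu$. Otherwise we have a tree decomposition with bags of size at most $\mu$ in the chordal case, or at most $k+1$ in the other case [2].

Put $d=2$ in the chordal case and $d=k$ otherwise. The union of any three independent sets induces a $d$-degenerate graph.

Suppose a packing in $\mu$ bins exists. The *head* of a bin consists of its $3d+3$ largest items, or of all its items if it has fewer. The other items form its *tail*. A bin is *long* if its tail is nonempty. The *candidates* of a long bin are the $3d+1$ items of its head other than the two largest. Each candidate has size at most $\frac13$.

Partition the long bins into sets of two or three, or into a single set if there is only one long bin. This gives at most $\lfloor\mu/2\rfloor$ sets. The candidates of one set span at most $3d(3d+1)<(3d+1)^2$ edges. If we choose a random candidate from each bin of the set, the expected number of conflicts is less than $1$. So there are candidates $x_B$, one for each long bin $B$, that together fit in $\lfloor\mu/2\rfloor$ extra bins.

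The algorithm enumerates, in time $n^{O(\mu)}$, the heads, the set of long bins, the items $x_B$, and their packing in the extra bins. For each choice, it tries to assign all items outside the heads to the long bins, subject to three conditions:

- Each bin remains independent.
- If $s(x_B)=0$, then $B$ receives only items of size zero.
- If $s(x_B)>0$, round the sizes of the items that $B$ receives down to multiples of $s(x_B)/n$. Their rounded total must be at most $\min\{1-s(\text{head of }B),\ n\cdot s(x_B)\}$.

For the correct choice, the true tails satisfy these conditions, since no tail item of $B$ is larger than $x_B$.

Each rounded total takes at most $n^2+1$ values. The usual dynamic program over the tree decomposition (cf. [3]) therefore finds a valid assignment whenever one exists. A state consists of the assignment of the current bag and the vector of rounded totals. There are $n^{O(\mu)}$ states.

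Given a valid assignment, the true size of a long bin $B$ is at most $1+n\cdot s(x_B)/n=1+s(x_B)$. Moving the items $x_B$ to the extra bins yields a packing in at most $\mu+\lfloor\mu/2\rfloor$ bins. If no choice succeeds, then $\mathrm{OPT}>\mu$. ∎
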